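\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage,enumerate}

\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral flow and the exotic chiral de Rham complex}
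\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Z,H)$ and $(\hZ,\hH)$ be T-dual circle bundles with flux. Linshaw and Mathai introduced the exotic chiral de Rham complex of $\hZ$, together with a degree shifting isomorphism $\tau^{\ch}$ onto it from the twisted chiral de Rham complex of $Z$. In this paper, we give a short proof of their theorem, after correcting a few of their defining formulas. The connection form and the vertical contraction generate a $bc$-system which splits off as a tensor factor, and $\tau^{\ch}$ is one unit of spectral flow on this factor. It carries $D+H_{(-1)}+H_{(0)}$ to minus the exotic differential, which therefore squares to zero. The same identity shows that the exotic chiral de Rham complex is quasi-isomorphic to its weight zero part, as Linshaw and Mathai expected.
\end{abstract}

\maketitle

\section{Introduction}

Exotic differential forms originate in the work of Han and Mathai on loop spaces \cite{HM15}. They were applied in \cite{HM18} to describe the T-dual of a form which is not invariant under the circle action, and we begin with this application.

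Let $\pi: Z\to M$ and $\widehat\pi:\hZ\to M$ be T-dual principal circle bundles with invariant fluxes $H$ and $\hH$. Bouwknegt, Evslin and Mathai \cite{BEM} showed that the invariant twisted de Rham complexes of $Z$ and $\hZ$ are isomorphic, with a shift of degree. Write $v$ and $\widehat v$ for the generators of the circle actions, $L$ for the line bundle associated to $Z$, and $\Omega_{-n}(Z)$ for the forms on which $\Lie_v$ acts by $-n$. The space $\cA_n(\hZ)$ of exotic forms consists of the invariant forms on $\hZ$ with values in $\widehat\pi^*L^{\otimes n}$. In \cite{HM18}, the isomorphism of \cite{BEM} is extended to isomorphisms
$$\tau_n:\Omega^{\bar k}_{-n}(Z)\to\cA_n^{\overline{k+1}}(\hZ),\qquad n\in\ZZ,\quad \bar k\in\ZZ_2,$$
which carry $d+H$ to $-(\widehat\pi^*\nabla^{L^{\otimes n}}-n\iota_{\widehat v}+\hH)$.

\subsection{Chiralization}
Malikov, Schechtman and Vaintrob \cite{MSV} embedded the de Rham complex as the weight zero part of a differential vertex algebra $(\Omega^{\ch}(Z),D)$. Linshaw and Mathai studied its twisted version $\Omega^{\ch,H}(Z)$ in \cite{LM15}, where they proved T-duality for a subquotient. In \cite{LM21} they defined a filtered vertex algebra $\cA^{\ch,\hH}(\hZ)$ by generators and relations. Their main theorem gives linear isomorphisms
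\begin{equation}\label{intro:main}
\tau^{\ch}_n:\Omega^{\ch,H,\bar k}_{-n}(Z)\to\cA_n^{\ch,\hH,\overline{k+1}}(\hZ),\qquad n\in\ZZ,
\end{equation}
with the following properties.
\begin{enumerate}
\item They are the components of an isomorphism $\tau^{\ch}$ of the completed direct sums, which preserves the weight filtration and restricts to the maps $\tau_n$ in weight zero.
\item There is a vertex algebra isomorphism $\phi^{\ch}:\Omega^{\ch,H}(Z)\to\cA^{\ch,\hH}(\hZ)$ such that, for every generator $\nu$, every $\mu$, and every $m\in\ZZ$,
\begin{equation}\label{intro:intertwine}
\tau^{\ch}(\nu_m\mu)=(-1)^{|\nu|}(\phi^{\ch}(\nu))_m\,\tau^{\ch}(\mu).
\end{equation}
\item The target carries an explicit odd operator $D_{\hZ,\hH}$ which squares to zero, preserves the weight filtration, and is the Han-Mathai differential in weight zero.
\end{enumerate}
In \cite{LM21}, the map $\tau^{\ch}$ is defined recursively by \eqref{intro:intertwine}. The square-zero property is obtained by tabulating seven operators on all generators and then arguing by induction along a chain of four vertex algebras. We know of no other proof in the literature.

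In this paper, we prove all of these statements without a recursion and without that calculation; see Theorems \ref{thm:phi}, \ref{thm:tau} and \ref{thm:square}. The connection form $c=A$ and the contraction $b=\iota_v$ generate a global $bc$-system $\cE$, so that $\Omega^{\ch,H}(Z)=\cE\otimes\cC$, where $\cC$ is the commutant. The exotic algebra is the same tensor product with the weights of $b$ and $c$ interchanged. The map $\tau^{\ch}$ is the identity on $\cC$, and on $\cE$ it is the spectral flow $b(z)\mapsto -z^{-1}b(z)$, $c(z)\mapsto -zc(z)$. Shifting mode indices then gives
\begin{equation}\label{intro:conj}
D_{\hZ,\hH}\circ\tau^{\ch}=-\tau^{\ch}\circ\big(D+H_{(-1)}+H_{(0)}\big),
\end{equation}
and the operator in parentheses squares to zero because $H$ is closed. Identity \eqref{intro:conj} also shows that the weight zero subcomplex carries all the cohomology (Theorem \ref{thm:coh}). This was expected in \cite{LM21}, and proved there for trivial bundles with zero flux.

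Some formulas in \cite{LM21} cannot be taken literally. Three of the relations defining $\cA^{\ch,\hH}(\hZ)$ are incompatible with the formula given there for $\phi^{\ch}$. Also, the meaning assigned there to $(\phi^{\ch}(\nu))_m$ for one family of generators makes \eqref{intro:intertwine} contradictory unless $A$ is flat. The necessary corrections are described in Remarks \ref{rem:table} and \ref{rem:modes}. We add no hypotheses, we keep the formulas for $\phi^{\ch}$ and $D_{\hZ,\hH}$, and we use no result of \cite{LM21}.

Our tools are well known. The splitting off of free fermions is due to Goddard and Schwimmer \cite{GS}. Spectral flow and the shifted vacua of the $bc$-system go back to \cite{FMS,SS}; see \cite{Li} for a vertex algebra treatment. The idea of exchanging the modes of $A$ and $\iota_v$ with those of $\iota_{\hA}$ and $\hA$ belongs to Linshaw and Mathai. What we add is its realization on a tensor factor, and the identity \eqref{intro:conj}.

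\section{Vertex algebras}\label{sect:vertex}

Our vertex algebras are complex and $\ZZ_2$-graded, and all brackets are super brackets; see \cite{K}. We write $a(z)=\sum_k a_{(k)}z^{-k-1}$ and $\no{aa'}=a_{(-1)}a'$. Recall the commutator formula
\begin{equation}\label{commutator}
[a_{(k)},a'_{(l)}]=\sum_{j\geq0}\binom kj(a_{(j)}a')_{(k+l-j)}.
\end{equation}
A derivation $\delta$ satisfies $[\delta,a_{(k)}]=(\delta a)_{(k)}$, and every zero mode $a_{(0)}$ is a derivation. In a vertex algebra graded by weight, we put $a_m=a_{(m+\wt(a)-1)}$ for homogeneous $a$, and extend this linearly in $a$. The operator $a_m$ lowers weight by $m$.

Suppose that a vertex algebra $\cV$ contains odd elements $b,c$ with
$$b(z)c(w)\sim(z-w)^{-1},\qquad b(z)b(w)\sim0,\qquad c(z)c(w)\sim0.$$
Their modes represent the Clifford algebra $\Cl$ with relations $[b_{(k)},c_{(l)}]=\delta_{k+l,-1}$ and $[b_{(k)},b_{(l)}]=[c_{(k)},c_{(l)}]=0$. We call $b_{(k)},c_{(k)}$ with $k\geq0$ the {\it annihilators}. The subalgebra $\cE=\Cl\cdot1$ is the Fock module. It is irreducible, and is the quotient of $\Cl$ by the left ideal generated by the annihilators. The common kernel $\cC\subseteq\cV$ of the annihilators is the commutant of $\cE$. It is a vertex subalgebra whose modes supercommute with $\Cl$.

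\begin{lemma}[cf. \cite{GS}]\label{lem:split}
The map $\cE\otimes\cC\to\cV$, $e\otimes u\mapsto\no{eu}$, is an isomorphism of vertex algebras.
\end{lemma}

\begin{proof}
It is a homomorphism because $\cE$ and $\cC$ commute. List the annihilators as $a_1,a_2,\dots$ and the remaining modes as $a_1^*,a_2^*,\dots$, so that $[a_i,a_j^*]=\delta_{ij}$. Since $a_ia_i^*$ and $a_i^*a_i$ are complementary idempotents, $\cV=\ker a_i\oplus a_i^*\ker a_i$, and $a_i^*$ is injective on $\ker a_i$. The other modes respect this decomposition. Hence for each $r$,
$$\cV=\textstyle\bigwedge(a_1^*,\dots,a_r^*)\otimes\bigcap_{i\leq r}\ker a_i.$$
This gives injectivity. If $r$ is large, a given vector is killed by all $a_i$ with $i>r$. So are its components in this decomposition, which therefore lie in $\cC$. This gives surjectivity.
\end{proof}

Let $\rho$ be the automorphism of $\Cl$ given by
$$\rho(b_{(k)})=-b_{(k-1)},\qquad \rho(c_{(k)})=-c_{(k+1)}.$$
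The vector $b=b_{(-1)}1$ is killed by the image under $\rho$ of every annihilator. Therefore $x\cdot1\mapsto\rho(x)b$ is a well-defined odd endomorphism of $\cE$, and it is bijective since $\cE$ is irreducible. Tensoring with the identity of $\cC$, we obtain an odd bijection
\begin{equation}\label{def:S}
S:\cV\to\cV,\qquad S(xu)=\rho(x)\,b_{(-1)}u,\qquad x\in\Cl,\ u\in\cC,
\end{equation}
which we call the {\it spectral flow}.

\begin{lemma}\label{lem:flow}
For $u\in\cC$ and $k\in\ZZ$, we have
\begin{equation}\label{flow}
\begin{split}
S\,u_{(k)}&=(-1)^{|u|}\,u_{(k)}\,S,\\
S\,(\no{bu})_{(k)}&=(-1)^{|u|+1}\,(\no{bu})_{(k-1)}\,S,\\
S\,(\no{cu})_{(k)}&=(-1)^{|u|+1}\,(\no{cu})_{(k+1)}\,S.
\end{split}
\end{equation}
If $\delta$ is an odd derivation of $\cV$ such that $K=\delta b$ and $F=\delta c$ lie in $\cC$, then
\begin{equation}\label{flow:derivation}
-S\delta S^{-1}=\delta-(\no{cK})_{(0)}-(\no{bF})_{(0)}+(\no{cK})_{(1)}+(\no{bF})_{(-1)}.
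\end{equation}
\end{lemma}

\begin{proof}
An operator $P$ which supercommutes with $\Cl$ preserves $\cC$, so $SP=(-1)^{|P|}PS$ by \eqref{def:S}. Taking $P=u_{(k)}$ gives the first line of \eqref{flow}. The other two follow, since $(\no{bu})(z)=b(z)u(z)$ and $(\no{cu})(z)=c(z)u(z)$, while $Sb(z)=-z^{-1}b(z)S$ and $Sc(z)=-zc(z)S$.

Next, $(\no{cK})_{(0)}$ sends $b$ to $K$ and kills $c$, and $(\no{bF})_{(0)}$ sends $c$ to $F$ and kills $b$. The odd derivation $\delta'=\delta-(\no{cK})_{(0)}-(\no{bF})_{(0)}$ therefore kills $b$ and $c$. So it supercommutes with $\Cl$, and $-S\delta'S^{-1}=\delta'$. Applying \eqref{flow} to the two remaining terms of $\delta$ gives \eqref{flow:derivation}.
\end{proof}

\section{The chiral de Rham complex}\label{sect:cdr}

We recall the standard properties of $\Omega^{\ch}(Z)$, for a smooth manifold $Z$, that will be used below. They can be found in \cite{MSV}, and in \cite{LL} for the smooth setting.

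The vertex algebra $\Omega^{\ch}(Z)$ is graded by weight $m\geq0$ and by degree, and the degree is bounded on each weight space. Each weight space is the space of sections of a sheaf, and the weight zero space is $\Omega(Z)$. The differential $D$ is a square-zero derivation of weight $0$ and degree $1$ which extends $d$. There is an operator $G_0$ of weight $0$ and degree $-1$, commuting with diffeomorphisms, such that $[D,G_0]$ is the weight grading operator $L_0$.

The forms generate a commutative vertex subalgebra $\cJ$. A vector field $Y$ gives elements $\iota_Y$ and $\cL_Y=D\iota_Y$ of weight one, with $\iota_{fY}=\no{f\iota_Y}$. We have $\iota_Y(z)\iota_{Y'}(w)\sim0$, and for any form $\omega$,
\begin{equation}\label{cartan}
\begin{aligned}
\iota_Y(z)\omega(w)&\sim(\iota_Y\omega)(w)(z-w)^{-1},&\cL_Y(z)\omega(w)&\sim(\Lie_Y\omega)(w)(z-w)^{-1},\\
\cL_Y(z)\iota_{Y'}(w)&\sim\iota_{[Y,Y']}(w)(z-w)^{-1},&\cL_Y(z)\cL_{Y'}(w)&\sim\cL_{[Y,Y']}(w)(z-w)^{-1}.
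\end{aligned}
\end{equation}
The mode $(\cL_Y)_{(0)}$ is the infinitesimal action of $Y$ on $\Omega^{\ch}(Z)$. For a $1$-form $\alpha=\sum\alpha_i\,dy^i$, put $\Gamma^\alpha=\sum\no{\alpha_i\,\partial y^i}\in\cJ$. The chain rule says that $\Gamma^{df}=\partial f$, so $\Gamma^\alpha$ does not depend on the coordinates $y^i$. Applying \eqref{cartan} to the functions $\alpha_i$ and $y^i$ gives $\iota_Y(z)\Gamma^\alpha(w)\sim0$ and
\begin{equation}\label{gamma}
\cL_Y(z)\Gamma^\alpha(w)\sim(\iota_Y\alpha)(w)(z-w)^{-2}+\Gamma^{\Lie_Y\alpha}(w)(z-w)^{-1}.
\end{equation}

Finally, we need the Poincar\'e-Birkhoff-Witt description. On a coordinate open set, $\cJ$ is the free supercommutative algebra over the smooth functions on the elements $\partial^{k+1}y^i$ and $\partial^kdy^i$, $k\geq0$. Filter $\Omega^{\ch}$ by the number of factors $\partial^k\iota_{\partial/\partial y^i}$ and $\partial^k\cL_{\partial/\partial y^i}$. Under the normally ordered product, the associated graded algebra is the free supercommutative $\cJ$-algebra on these elements. The same holds on the product of a coordinate open set with a circle, with the angle as one of the $y^i$.

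\subsection{The $H$-twisted complex}
Let $H$ be a closed $3$-form. By \cite[Theorem 3]{LM15}, the twisted algebra $\Omega^{\ch,H}(Z)$ is $\Omega^{\ch}(Z)$ with the generators $\cL_Y$ replaced by $\widetilde L_Y=\cL_Y+\iota_YH$. We identify the two algebras, along with their gradings and the derivation $D$. The twisted differential is $D_H=D+H_{(-1)}$.

\section{Fourier decomposition}\label{sect:fourier}

We return to the T-dual pair of the introduction. Locally $Z=U\times\TT$ with $U\subseteq M$, and $v=\partial/\partial\theta$ with $\theta$ defined modulo $2\pi i\ZZ$. Choose connection forms $A,\hA$ with $\iota_vA=\iota_{\widehat v}\hA=1$ and curvatures $F=dA$, $\hF=d\hA$. Following \cite{BEM}, we take
$$H=H^3+A\wedge\hF,\qquad\hH=H^3+\hA\wedge F,\qquad H^3\in\Omega^3(M).$$
In \cite{LM21}, the forms $F$ and $\hF$ are called $\hH^2$ and $H^2$. The letters $X,Y$ will now denote vector fields on $M$, and also their horizontal lifts to $Z$. With $F_{XY}=\iota_X\iota_YF$, we have
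\begin{equation}\label{horizontal}
[v,X]=0,\qquad\Lie_XA=\iota_XF,\qquad[X,Y]_Z=[X,Y]+F_{XY}\,v,
\end{equation}
where $[X,Y]_Z$ is the bracket of the lifts.

For $U\subseteq M$ open, let $\cB(U)$ be the Fr\'echet completion of $\bigoplus_n\Omega(U,L^{\otimes n})$. It consists of the series whose terms decay rapidly in $n$, with all derivatives, on compact sets. It carries the covariant derivative $\nabla$, and the operator $N$ which acts by $n$ on the $n$th summand. Sending the $n$th power of the local frame of $L$ to $e^{-n\theta}$ identifies $\cB(U)$ with the algebra of forms on $\pi^{-1}(U)$ killed by $\iota_v$. For $\omega\in\cB(U)$,
\begin{equation}\label{dB}
\Lie_v\omega=-N\omega,\qquad d\omega=\nabla\omega-A\wedge N\omega,\qquad\Lie_X\omega=[\nabla,\iota_X]\omega.
\end{equation}

The forms on $Z$ are thus $\cB\oplus A\cB$, and the exotic forms on $\hZ$ are $\cB\oplus\hA\cB$. The Han-Mathai map is
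\begin{equation}\label{hori}
\tau(\omega_0+A\omega_1)=\hA\omega_0-\omega_1.
\end{equation}
Here we use the overall sign of \cite{LM21}, which is opposite to that of \cite{HM18}. Writing $\widehat d=\widehat\pi^*\nabla-N\iota_{\widehat v}+\hH$ for the exotic differential, we have
\begin{align*}
(d+H)(\omega_0+A\omega_1)&=(\nabla+H^3)\omega_0+F\omega_1+A\big((\hF-N)\omega_0-(\nabla+H^3)\omega_1\big),\\
\widehat d\,(\omega_0+\hA\omega_1)&=(\nabla+H^3)\omega_0+(\hF-N)\omega_1+\hA\big(F\omega_0-(\nabla+H^3)\omega_1\big).
\end{align*}
This recovers the identity $\widehat d\,\tau=-\tau(d+H)$ of \cite{HM18}.

Now set $\cV(U)=\Omega^{\ch,H}(\pi^{-1}(U))$ and
$$b=\iota_v,\qquad c=A,\qquad K=\cL_v.$$
The Fourier component $\Omega^{\ch,H}_n$ is the $n$-eigenspace of $K_{(0)}$. By \eqref{cartan}, the pair $b,c$ is as in Section \ref{sect:vertex}, so $\cV(U)=\cE\otimes\cC(U)$. The commutant $\cC(U)$ is graded by weight, and its weight zero part is $\cB(U)$. By \eqref{cartan}, \eqref{gamma} and \eqref{horizontal}, it contains the weight one elements
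\begin{equation}\label{commutant}
\iota_X,\qquad K,\qquad\Gamma^A,\qquad\ell_X=\cL_X-\no{(\iota_XF)\,b}.
\end{equation}
The second term of $\ell_X$ cancels the pole $(\iota_XF)(w)(z-w)^{-1}$ of $\cL_X(z)c(w)$. The generators of $\Omega^{\ch,H}$ used in \cite{LM21} are
\begin{equation}\label{generators}
\begin{gathered}
\omega\in\cB,\qquad\iota_X,\qquad A,\qquad\iota_v,\qquad\Gamma^A,\qquad\widetilde L_v=K+\hF,\\
\widetilde L_X=\ell_X+\no{(\iota_XF)\,b}+\iota_XH^3-\no{c\,(\iota_X\hF)},
\end{gathered}
\end{equation}
and the homogeneous versions $K$ and $\cL_X$ of the last two. All of them lie in $\cC+\no{b\,\cC}+\no{c\,\cC}$.

\section{The exotic chiral de Rham complex}\label{sect:exotic}

As in \cite{LM21}, the exotic algebra is defined on the sets $\widehat\pi^{-1}(U)$, so we treat it as a sheaf on $M$. Call $U\subseteq M$ a {\it chart} if it has coordinates $x^i$ and both bundles are trivial over it, and put $X_i=\partial/\partial x^i$. For a chart $U$, the vertex algebra $\cW(U)=\cA^{\ch,\hH}(\widehat\pi^{-1}(U))$ has generators
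$$\omega\in\cB(U),\qquad\iota_X,\ \hA,\ \iota_{\hA}\ \ \text{(odd)},\qquad L_X,\ L_A,\ \Gamma^A\ \ \text{(even)},$$
which depend linearly on $\omega$ and on $X\in\mathrm{Vect}(U)$. For $\alpha\in\cB(U)$ of degree one, we write $\Gamma^\alpha=\sum\no{(\iota_{X_i}\alpha)\,\partial x^i}$. Up to skew-symmetry, the nonzero products $a_{(j)}a'$ of generators with $j\geq0$ are
\begin{equation}\label{ope}
\begin{gathered}
(\iota_X)_{(0)}\omega=\iota_X\omega,\qquad(L_X)_{(0)}\omega=[\nabla,\iota_X]\omega,\qquad(L_A)_{(0)}\omega=-N\omega,\\
(\iota_{\hA})_{(0)}\hA=1,\qquad(L_A)_{(1)}\Gamma^A=1,\\
(L_X)_{(0)}\iota_{\hA}=\iota_XF,\qquad(L_X)_{(0)}\Gamma^A=\Gamma^{\iota_XF},\\
(L_X)_{(0)}\iota_Y=\iota_{[X,Y]}+\iota_X\iota_YH^3+\no{F_{XY}\hA},\\
(L_X)_{(0)}L_Y=L_{[X,Y]}+(\Lie_X\iota_Y-\iota_X\Lie_Y)H^3+\no{(dF_{XY})\hA}+\no{F_{XY}L_A}.
\end{gathered}
\end{equation}
The function $1$ is the vacuum, and for $f\in C^\infty(U)$ and $s\in\cB(U)$ of degree zero we impose
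\begin{equation}\label{relations}
\begin{gathered}
\no{\omega\omega'}=\omega\wedge\omega',\qquad\partial s=\Gamma^{\nabla s}-\no{(Ns)\Gamma^A},\\
\iota_{fX}=\no{f\iota_X},\qquad L_{fX}=\no{fL_X}+\no{(df)\iota_X}.
\end{gathered}
\end{equation}
Thus $\cW(U)$ is a quotient of the free vertex algebra on these generators with poles of order at most two \cite{R}. The formula for $\partial s$ contains the chain rule on $U$, so the presentation does not depend on the coordinates.

The {\it weight filtration} $\cW(U)_{[m]}$ is the smallest increasing filtration with $\omega,\hA$ in level $0$ and the other generators in level $1$, such that the $k$th product of levels $i$ and $j$ lies in level $i+j-k-1$. The component $\cA_n^{\ch,\hH}$, with coefficients in $L^{\otimes n}$, is the $(-n)$-eigenspace of $(L_A)_{(0)}$.

\begin{theorem}\label{thm:phi}
For each chart $U$, there is a vertex algebra isomorphism $\phi^{\ch}:\cV(U)\to\cW(U)$ which preserves parity, commutes with restriction, fixes $\omega$, $\iota_X$ and $\Gamma^A$, and sends
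$$A\mapsto\iota_{\hA},\qquad\iota_v\mapsto\hA,\qquad\widetilde L_v\mapsto L_A+\hF,\qquad\widetilde L_X\mapsto L_X-\no{\iota_{\hA}(\iota_X\hF)}.$$
\end{theorem}

\begin{proof}
We construct the inverse $\psi$. Let it fix $\omega,\iota_X,\Gamma^A$, and put
$$\psi(\iota_{\hA})=c,\qquad\psi(\hA)=b,\qquad\psi(L_A)=K,\qquad\psi(L_X)=\cL_X+\iota_XH^3.$$
The first four lines of \eqref{ope}, and the vanishing of the unlisted products, are read off from \eqref{cartan}, \eqref{gamma}, \eqref{horizontal} and \eqref{dB}. For the last line, \eqref{cartan} and \eqref{horizontal} give
$$\psi(L_X)_{(0)}\psi(L_Y)=\cL_{[X,Y]}+D(\no{F_{XY}b})+(\Lie_X\iota_Y-\Lie_Y\iota_X)H^3,$$
and $\Lie_Y\iota_X=\iota_X\Lie_Y-\iota_{[X,Y]}$ puts this in the required form. The relations \eqref{relations} follow from $\partial s=\Gamma^{ds}$, from $\iota_{fX}=\no{f\iota_X}$, and from $D$ applied to the latter. So $\psi$ is a homomorphism, and it commutes with restriction. We show that it is bijective by comparing monomials.

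Let $\cF^0\subseteq\cW(U)$ be the commutative vertex subalgebra generated by $\cB(U)$, $\iota_{\hA}$ and $\Gamma^A$. By \eqref{relations}, it is generated as an ordinary algebra by the degree zero part $C^\infty(\pi^{-1}(U))$ of $\cB(U)$ together with $\partial^{k+1}x^i$, $\partial^kdx^i$, $\partial^k\iota_{\hA}$, $\partial^k\Gamma^A$. Write $A=d\theta+\sum a_i\,dx^i$, so that $\Gamma^A=\partial\theta+\sum a_i\,\partial x^i$ in $\cV(U)$. The images of these elements differ from the free generators of $\cJ$ by a unitriangular substitution. Hence $\psi$ maps $\cF^0$ bijectively onto $\cJ$.

By \eqref{relations}, $\cW(U)$ is generated by $\cF^0$ and the finite set $\Sigma=\{\iota_{X_i},L_{X_i},\hA,L_A\}$. For $u,u'\in\Sigma$ and $j\geq0$, \eqref{ope} and \eqref{commutator} give
\begin{equation}\label{order}
u_{(j)}\cF^0\subseteq\cF^0,\qquad u_{(j)}u'\in\cF^0+\sum_{u''\in\Sigma}\no{\cF^0u''}.
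\end{equation}
Let $\cF^p$ be the span of the vectors obtained from $\cF^0$ by applying at most $p$ negative modes of elements of $\Sigma$. By \eqref{commutator}, the first part of \eqref{order}, and induction on $p$, all modes of $\cF^0$ preserve $\cF^p$. We claim that
\begin{enumerate}[(a)]
\item $u_{(j)}\cF^p\subseteq\cF^p$ for $j\geq0$;
\item $[u_{(k)},u'_{(l)}]\,\cF^p\subseteq\cF^{p+1}$ for all $k,l\in\ZZ$.
\end{enumerate}
Statement (a) holds for $p=0$. By the second part of \eqref{order}, the bracket in (b) is a sum of modes of $\cF^0$ and of products of such a mode with one mode of $\Sigma$. So (a) for $p$ implies (b) for $p$. Together they imply (a) for $p+1$, by moving $u_{(j)}$ past the first factor. This proves the claim. It follows that $\bigcup_p\cF^p$ is stable under all modes of the generators, so it is all of $\cW(U)$. By (b), factors can be reordered modulo shorter monomials. Thus $\cW(U)$ is spanned by ordered monomials in the negative modes of $\Sigma$, with no repeated odd factor, applied to $\cF^0$.

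In the associated graded algebra of Section \ref{sect:cdr}, the elements of $\psi(\Sigma)$ become
$$\iota_{\partial/\partial x^i}-a_i\,\iota_v,\qquad\cL_{\partial/\partial x^i}-a_i\,\cL_v-(da_i)\,\iota_v,\qquad\iota_v,\qquad\cL_v,$$
where $\partial/\partial x^i$ is now the coordinate vector field on $U\times\TT$. This substitution is again unitriangular, so these elements and their derivatives are free generators over $\cJ$. The ordered monomials therefore map to a $\cJ$-basis of the associated graded algebra, and $\psi$ is bijective. The formulas for $\phi^{\ch}=\psi^{-1}$ follow from \eqref{generators}.
\end{proof}

From now on we identify $\cW(U)$ with $\cV(U)=\cE\otimes\cC(U)$ by means of $\phi^{\ch}$, so that $\hA=b$, $\iota_{\hA}=c$ and $L_A=K$. In particular $\cA^{\ch,\hH}_n$ is identified with $\Omega^{\ch,H}_{-n}$. We give $\cW(U)$ its own weight grading: $\cC(U)$ keeps its grading, while in $\cE$ we assign weight $0$ to $b$ and weight $1$ to $c$.

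\begin{lemma}\label{lem:grading}
The space $\cW(U)_{[m]}$ is the sum of the weight spaces of weight at most $m$. In particular, $\cW(U)_{[0]}=\cB(U)\oplus\hA\,\cB(U)$ is the space of exotic forms.
\end{lemma}

\begin{proof}
By \eqref{commutant}, every generator except $L_X$ is homogeneous, of weight equal to its assigned level. Moreover
$$L_X=\ell_X+\no{(\iota_XF)\hA}+\iota_XH^3,$$
where $\ell_X$ has weight one and the other terms have weight zero. This gives one inclusion. It also shows that $\ell_X\in\cW(U)_{[1]}$. Replacing $L_X$ by $\ell_X$ yields homogeneous generators, each lying in the level given by its weight, and this gives the other inclusion.
\end{proof}

Both gradings of $\cE$ are nonnegative, with finite-dimensional weight spaces. So $\cW_{[m]}$ is a finite direct sum of copies of weight spaces of $\cC$, and these are sheaves. The local algebras therefore glue, and the algebra $\cA^{\ch,\hH}(\hZ)$ of global sections of bounded weight is $\cE\otimes\cC(M)$. Thus Theorem \ref{thm:phi} and Lemma \ref{lem:grading} hold over $M$, and over every open subset of $M$.

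\begin{remark}\label{rem:table}
The presentation above is that of \cite[Section 6]{LM21}, where $\Gamma^{\iota_XF}$ is written $-\iota_X\xi^A$, with three corrections. Let $s$ be the local frame of $L$, and let $A_{\mathrm{bas}}=\sum a_i\,dx^i$.
\begin{enumerate}
\item In \cite{LM21}, the product $(L_X)_{(0)}L_Y$ has the additional terms $F\,\iota_X\iota_Y\hF+\hF\,\iota_X\iota_YF$.
\item There $L_X$ commutes with $s^n$, whereas here $(L_X)_{(0)}s^n=n(\iota_XA_{\mathrm{bas}})s^n$.
\item There the formula for the even element $\partial s^n$ contains the odd element $\partial A-\partial A_{\mathrm{bas}}$, whereas here it contains $\Gamma^A-\Gamma^{A_{\mathrm{bas}}}$.
\end{enumerate}
These corrections involve no choice. Our formula for $\phi^{\ch}$ is the one in \cite{LM21}, and any vertex algebra onto which it defines an isomorphism satisfies \eqref{ope} and \eqref{relations}.
\end{remark}

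\section{The chiral Han-Mathai map}\label{sect:tau}

Let $S$ be the spectral flow \eqref{def:S} of $\cE\otimes\cC$, and define
$$\tau^{\ch}=\phi^{\ch}\circ S:\Omega^{\ch,H}(Z)\to\cA^{\ch,\hH}(\hZ).$$
The same formula applies over every open subset of $M$, compatibly with restriction. The modes $\nu_m$ and $(\phi^{\ch}(\nu))_m$ are formed with the weight gradings of $\cV$ and $\cW$, respectively.

\begin{theorem}\label{thm:tau}
The map $\tau^{\ch}$ is a linear isomorphism, and it restricts to isomorphisms \eqref{intro:main} for all $n$ and $\bar k$. It preserves the weight grading, hence the weight filtration, and in weight zero it is the Han-Mathai map. Moreover $\tau^{\ch}(1)=\hA$, and \eqref{intro:intertwine} holds for all $\nu\in\cC+\no{b\,\cC}+\no{c\,\cC}$ of pure parity. In particular, it holds for all the generators \eqref{generators}, and for $K$ and $\cL_X$.
\end{theorem}

\begin{proof}
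The map $S$ is odd and bijective, and it commutes with $K_{(0)}$ because $K\in\cC$. This proves the first assertion.

For homogeneous $u\in\cC$, passing from the grading of $\cV$ to that of $\cW$ changes the weights of $u$, $\no{bu}$ and $\no{cu}$ by $0$, $-1$ and $+1$. These are exactly the shifts of index in \eqref{flow}. So \eqref{flow} is the same statement as \eqref{intro:intertwine}.

By \eqref{def:S}, we have $\tau^{\ch}(u)=\no{\hA u}$ for $u\in\cC$, and this has the same weight as $u$. The whole space is obtained from $\cC$ by applying the modes $\nu_m$ with $\nu=b,c$. Since $\nu_m$ and $(\phi^{\ch}(\nu))_m$ both lower weight by $m$, it follows from \eqref{intro:intertwine} that $\tau^{\ch}$ preserves weight. Finally, for $\omega_0,\omega_1\in\cB$,
$$S(\omega_0+c_{(-1)}\omega_1)=b_{(-1)}\omega_0-c_{(0)}b_{(-1)}\omega_1=\hA\omega_0-\omega_1,$$
which is \eqref{hori}.
\end{proof}

Locally, $\tau^{\ch}$ is determined by $\tau^{\ch}(1)=\hA$ and \eqref{intro:intertwine}, which is how it is introduced in \cite{LM21}. Since $\tau^{\ch}(A)=-1$, the map $\widehat\sigma^{\ch}=-(\tau^{\ch})^{-1}$ sends $1$ to $A$, and it satisfies \eqref{intro:intertwine} with $\phi^{\ch}$ replaced by its inverse. It is therefore the inverse chiral Han-Mathai map of \cite{LM21}, and $\widehat\sigma^{\ch}\circ\tau^{\ch}=\tau^{\ch}\circ\widehat\sigma^{\ch}=-\mathrm{Id}$. The same holds with $Z$ and $\hZ$ interchanged.

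\begin{remark}\label{rem:modes}
In \cite[Section 7]{LM21} the exotic algebra is only filtered, and $(\phi^{\ch}(\nu))_m$ is defined separately for each homogeneous generator $\nu$. The definitions agree with ours except for $\nu=\cL_X$. For this generator we have
$$(\phi^{\ch}(\cL_X))_m=(\ell_X)_{(m)}+(\no{(\iota_XF)\hA})_{(m-1)},$$
whereas \cite{LM21} uses the index $(m)$ in both terms. If $F=0$ there is no difference. If $F\neq0$, no map with $\tau^{\ch}(1)=\hA$ satisfies \eqref{intro:intertwine} under the latter convention. Indeed, \eqref{intro:intertwine} gives $\tau^{\ch}(A)=-1$ and $\tau^{\ch}(\iota_XF)=\hA\wedge\iota_XF$. But $\iota_XF=(\cL_X)_0A$, so it would also give $\tau^{\ch}(\iota_XF)=-(\phi^{\ch}(\cL_X))_{(0)}1=0$.
\end{remark}

\section{Differential structure on $\cA^{\ch,\hH}(\hZ)$}\label{sect:diff}

Let $D_{\hZ}=\phi^{\ch}\circ D\circ(\phi^{\ch})^{-1}$. The exotic differential of \cite[Section 8]{LM21} is
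\begin{equation}\label{def:D}
\begin{split}
D_{\hZ,\hH}={}&D_{\hZ}-(\no{\hA F})_{(0)}+(\no{\hF\iota_{\hA}})_{(0)}-(\no{\iota_{\hA}L_A})_{(0)}+H^3_{(0)}\\
&+(\no{\iota_{\hA}L_A})_{(1)}+(\no{\hF\iota_{\hA}})_{(1)}+H^3_{(-1)}+(\no{\hA F})_{(-1)}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:square}
We have $D_{\hZ,\hH}\circ\tau^{\ch}=-\tau^{\ch}\circ(D_H+H_{(0)})$. Consequently, $D_{\hZ,\hH}$ is an odd square-zero operator which preserves the weight filtration and each $\cA_n^{\ch,\hH}(\hZ)$. In weight zero it is the Han-Mathai differential $\widehat d$, and there $D_{\hZ,\hH}\circ\tau^{\ch}=-\tau^{\ch}\circ D_H$.
\end{theorem}

\begin{proof}
We have $Db=K$, $Dc=F$ and $H=H^3+\no{c\hF}$, where $K,F,H^3,\hF\in\cC$. By Lemma \ref{lem:flow},
\begin{align*}
-S\,D\,S^{-1}&=D-(\no{cK})_{(0)}-(\no{bF})_{(0)}+(\no{cK})_{(1)}+(\no{bF})_{(-1)},\\
-S\,H_{(-1)}\,S^{-1}&=H^3_{(-1)}+(\no{c\hF})_{(0)},\\
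-S\,H_{(0)}\,S^{-1}&=H^3_{(0)}+(\no{c\hF})_{(1)}.
\end{align*}
The nine terms on the right are the nine terms of \eqref{def:D}. This proves the identity.

The operator $D+H_{(-1)}+H_{(0)}$ squares to zero, because $D^2=0$, $[D,H_{(k)}]=(dH)_{(k)}=0$, and $[H_{(k)},H_{(l)}]=0$. It commutes with $K_{(0)}$ since $H$ is invariant. Its first two terms preserve weight and the third lowers weight by one, so it preserves the filtration and equals $d+H$ in weight zero. The remaining assertions now follow from Theorem \ref{thm:tau} and the identity $\widehat d\,\tau=-\tau(d+H)$.
\end{proof}

\begin{remark}
The failure of $\tau^{\ch}$ to intertwine $D_H$ with $-D_{\hZ,\hH}$ is thus measured by the single operator $H_{(0)}$. When $H=0$, the differentials are intertwined in every weight, contrary to the closing remark of \cite[Section 9]{LM21}.
\end{remark}

\section{Cohomology in the general case}\label{sect:coh}

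We conclude with the statement left open in \cite{LM21}. The proof uses the homotopy $G_0$, with which the vanishing of positive weight cohomology was shown for $D$ in \cite{MSV}. The corresponding vanishing theorem for $D_H$ is \cite[Theorem 2]{LM15}.

\begin{theorem}\label{thm:coh}
For every $m\geq0$, the inclusions
$$\cA^{\ch,\hH}(\hZ)_{[0]}\hookrightarrow\cA^{\ch,\hH}(\hZ)_{[m]}\hookrightarrow\cA^{\ch,\hH}(\hZ)$$
are quasi-isomorphisms for $D_{\hZ,\hH}$. The same holds for each component $\cA_n^{\ch,\hH}(\hZ)$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:tau} and \ref{thm:square}, we may work instead in $\Omega^{\ch,H}(Z)$ with the differential $\delta=D+H_{(-1)}+H_{(0)}$. Let $Q_m$ be the quotient of the part of weight at most $m$ by the part of weight zero. On $Q_m$ we have
$$[\delta,G_0]=L_0+R,\qquad R=[H_{(-1)}+H_{(0)},G_0].$$
Here $L_0$ is invertible and preserves degree, while $R$ raises degree by two. The degree is bounded on $Q_m$, so $L_0^{-1}R$ is nilpotent and $L_0+R$ is invertible. A complex with an invertible null-homotopic endomorphism is acyclic. Hence each $Q_m$ is acyclic, and so is their union, which proves the first assertion. All the operators involved commute with $K_{(0)}$, so the argument applies to each Fourier component as well.
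\end{proof}

\end{document}
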